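\documentclass[a4paper, 11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, graphicx}
\usepackage[hmargin=2.2cm, vmargin=2.5cm]{geometry}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\title{A Kurosh theorem for discrete quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Core}{Core}
\DeclareMathOperator{\id}{id}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
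\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\ov}{\overline}
\newcommand{\bigast}{\mathop{\scalebox{1.5}{$\ast$}}}

\begin{document}

\begin{abstract}
We classify the quantum subgroups of an arbitrary free product of discrete quantum groups and determine their structure. Each of them is built from subgroups of the factors by generalized free wreath products and by a relative form of free complexification. This extends Kurosh's theorem, as well as the results of Freslon--Weber and Hoshino--Kitamura on free unitary quantum groups. As applications, we prove that every compact matrix quantum group is, in a unique way, a finite free product of freely indecomposable ones, and that free products preserve the Howson property. We also classify up to isomorphism the quantum subgroups of free products of the $\widehat{U}_{N}^{+}$.
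\end{abstract}

\maketitle

\section{Introduction}

Free products are among the few constructions of infinite groups whose subgroups are completely understood. By Kurosh's theorem, a subgroup of a free product is the free product of a free group and of conjugates of subgroups of the factors. Together with Grushko's theorem, this implies that a finitely generated group splits into finitely many freely indecomposable pieces, which are unique up to isomorphism (see \cite{LS}).

For discrete quantum groups, the problem was taken up by Freslon and Weber \cite{FW}. They listed the quantum subgroups of $\widehat{U}_{N}^{+}$, described them through free wreath products and free complexifications, and presented this as a partial analogue of Kurosh's theorem. Hoshino and Kitamura \cite{HK} extended the list, though not the structural description, to finite free products of duals of free unitary quantum groups. Hoshino \cite{Ho} then classified the finite index quantum subgroups of free products of duals of connected simply connected compact Lie groups. To our knowledge, these are the most general results available, and they all concern specific factors.

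Here we treat all quantum subgroups of all free products. Our first result is that they are in bijection with combinatorial objects called \emph{cores}, which are pointed sets carrying a partial action of each factor. Our second result describes their structure. Kurosh's statement cannot be kept word for word: $\widehat{U}_{N}^{+}$ embeds into $\widehat{O}_{N}^{+}\ast\Z$, yet it is freely indecomposable and embeds into neither factor. We show that it becomes true once two operations are generalized. Taking a free product with a subgroup of a factor becomes a generalized free wreath product in the sense of Fima and Troupel \cite{FT}, and adding a free generator becomes an operation which we call \emph{free linking}. Our third result is that any two free product decompositions of a quantum group have isomorphic refinements, and that compact matrix quantum groups decompose uniquely into freely indecomposable factors. The closest earlier statements that we know are Wang's decomposition of the universal quantum groups \cite{Wa2} and an automorphism theorem of Falgui\`eres and Vaes for certain free products of fusion algebras \cite[Thm 3.1]{FV}.

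Several of the ideas are borrowed. Cores imitate the graphs of Stallings \cite{St} and their version for free products of groups \cite{Iv}. Studying a quantum subgroup through the prefixes of its words is the method of \cite{HK}. The proof of the structure theorem follows the plan of Higgins's groupoid proof of Kurosh's theorem \cite{Hi}, combined with Bergman's device of adjoining isomorphisms between projective modules \cite{Be}. Free products with several objects also appear, for C*-$2$-categories, in \cite{Va}. What makes these tools applicable is that a quantum subgroup has a distinguished set of cosets on which tensor products act in a single-valued way, and that reduced words of the subgroup never leave this set.

The paper is organized as follows. Section \ref{sec:prelim} fixes the notation. As in \cite{FW}, we work on the compact side and speak of dual quantum subgroups. Section \ref{sec:cores} introduces cores and proves the classification, Theorem \ref{thm:classification}, from which we deduce that free products preserve the Howson property. Section \ref{sec:examples} makes the classification explicit for the usual factors and for free wreath products. The structure theorem is Theorem \ref{thm:kurosh} in Section \ref{sec:structure}. Free product decompositions are treated in Section \ref{sec:decomposition}, see Theorems \ref{thm:refinement} and \ref{thm:unique}. Finally, Section \ref{sec:graphs} returns to free unitary quantum groups and shows that a weighted rooted graph is a complete isomorphism invariant for the quantum subgroups of \cite{FW} and \cite{HK} in the Kac case, see Theorem \ref{thm:graphs}.

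\section{Preliminaries}\label{sec:prelim}

\subsection{Compact quantum groups}

We refer to \cite{NT} for the general theory. A compact quantum group $\G$ is given by its CQG-algebra $\O(\G)$, and isomorphisms are $*$-isomorphisms preserving the coproducts. We make no Kac or countability assumption. Representations are non-zero, finite-dimensional and unitary, and are seen as matrices over $\O(\G)$. We write $\one$ for the trivial representation, $\ov{v}$ for the conjugate of $v$, and $v\subset w$ if $v$ is equivalent to a subrepresentation of $w$. Since $\one\subset\ov{u}\otimes u$, we always have
\begin{equation}\label{eq:insert}
v\otimes w\subset v\otimes\ov{u}\otimes u\otimes w.
\end{equation}
Let $C(v)$ be the span of the coefficients of $v$. Then $C(v)C(w) = C(v\otimes w)$ and $C(v)^{*} = C(\ov{v})$. Moreover, $\O(\G)$ is the direct sum of the spaces $C(\alpha)$ for $\alpha\in\Irr(\G)$, and $\dim C(\alpha) = \dim(\alpha)^{2}$. The circle group $\widehat{\Z}$ is denoted by $\T$ and its fundamental representation by $\zeta$.

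\begin{de}
We call $\HH$ a \emph{dual quantum subgroup} of $\G$, and write $\HH\leqslant\G$, if $\O(\HH)$ is a Hopf $*$-subalgebra of $\O(\G)$.
\end{de}

These are the quantum subgroups of the discrete dual of $\G$. Through $\HH\mapsto\Irr(\HH)$, they correspond to the subsets of $\Irr(\G)$ which contain $\one$ and are stable under conjugation and under taking irreducible components of tensor products \cite[Lem 2.1]{Ve}. We can therefore intersect them, and consider the one generated by a set of representations. The finitely generated ones are those which are compact matrix quantum groups.

\subsection{Free products}

The free product $\G = \bigast_{i\in I}\G_{i}$ is defined by the free product of the unital $*$-algebras $\O(\G_{i})$. A \emph{letter} is a non-trivial element of some $\Irr(\G_{i})$. A word $\alpha_{1}\cdots\alpha_{n}$ is \emph{reduced} if consecutive letters come from different factors, and we identify it with $\alpha_{1}\otimes\cdots\otimes\alpha_{n}$. Its \emph{prefixes} are the words $\alpha_{1}\cdots\alpha_{k}$ for $0\leqslant k\leqslant n$. The following is \cite[Thm 3.10]{Wa1}.

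\begin{thm}[Wang]\label{thm:wang}
The reduced words are irreducible and pairwise inequivalent, and they exhaust $\Irr(\G)$.
\end{thm}

Comparing dimensions, we see that for a reduced word the multiplication map
\begin{equation}\label{eq:coeff}
C(\alpha_{1})\otimes\cdots\otimes C(\alpha_{n})\to C(\alpha_{1}\cdots\alpha_{n})
\end{equation}
is bijective.

\section{Partial actions and cores}\label{sec:cores}

\subsection{Definition and first properties}

In this subsection $\G$ is any compact quantum group. For the dual of a discrete group, the next definition gives partial actions in the sense of Exel \cite{Ex}.

\begin{de}
A \emph{partial action} of $\Irr(\G)$ on a set $X$ is a partially defined map $(x,\alpha)\mapsto x\cdot\alpha$ from $X\times\Irr(\G)$ to $X$ such that
\begin{enumerate}
\item[(P1)] $x\cdot\one = x$ for all $x\in X$;
\item[(P2)] if $x\cdot\alpha = y$, then $y\cdot\ov{\alpha} = x$;
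\item[(P3)] if $x\cdot\alpha = y$ and $y\cdot\beta = z$, then $x\cdot\gamma = z$ for every irreducible $\gamma\subset\alpha\otimes\beta$.
\end{enumerate}
\end{de}

For a reducible representation $v$, we write $x\cdot v = y$ if this holds for all its irreducible components. Two points $x$ and $y$ are in the same \emph{orbit} if $x\cdot\alpha = y$ for some $\alpha$. This is an equivalence relation, and the partial action is \emph{transitive} if there is one orbit. The $\alpha$ such that $x\cdot\alpha = x$ define a dual quantum subgroup, the \emph{stabilizer} of $x$. An orbit is \emph{trivial} if it consists of one point with trivial stabilizer. A partial action can be \emph{restricted} to any subset $S$, by keeping the relations $x\cdot\alpha = y$ with $x,y\in S$.

Given $\HH\leqslant\G$ and two representations $v,w$ of $\G$, write $v\sim w$ if $v\otimes\ov{w}\in\Rep(\HH)$. This relation is symmetric, and it is transitive by \eqref{eq:insert}, but it need not be reflexive. We set
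\begin{equation*}
X_{\HH} = \{v \mid v\otimes\ov{v}\in\Rep(\HH)\}/\sim
\end{equation*}
and denote the class of $v$ by $[v]$. If $v\sim v$ and $\alpha\subset v$, then $\alpha\sim v$, so every class contains an irreducible representation. Thus $X_{\HH}$ is a part, in general a proper one, of the coset space of \cite{Ve}.

\begin{prop}\label{prop:transitive}
Let $\HH\leqslant\G$.
\begin{enumerate}
\item There is a transitive partial action on $X_{\HH}$ for which $[v]\cdot u = [w]$ if and only if $v\otimes u\otimes\ov{w}\in\Rep(\HH)$. The stabilizer of $[\one]$ is $\HH$.
\item Let $X$ carry a transitive partial action and let $o\in X$ have stabilizer $\HH$. Then $o\cdot v\mapsto[v]$ is an isomorphism from $X$ onto a subset of $X_{\HH}$ with the restricted partial action.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The condition says that $v\otimes u\sim w$, so it determines $[w]$ and does not depend on the representative $w$. If it holds and $v'\sim v$, then
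\begin{equation*}
v'\otimes u\otimes\ov{w}\subset(v'\otimes\ov{v})\otimes(v\otimes u\otimes\ov{w})\in\Rep(\HH),
\end{equation*}
so it does not depend on the representative $v$ either. Axiom (P1) is clear, (P2) follows by conjugation, and (P3) follows from
\begin{equation*}
v\otimes\alpha\otimes\beta\otimes\ov{w'}\subset(v\otimes\alpha\otimes\ov{w})\otimes(w\otimes\beta\otimes\ov{w'}).
\end{equation*}
Finally, $[\one]\cdot v = [v]$ for each class $[v]$, and $[\one]\cdot u = [\one]$ means that $u\in\Rep(\HH)$.

(2) Let $x = o\cdot v$ and $y = o\cdot w$. We claim that $x\cdot u = y$ if and only if $h = v\otimes u\otimes\ov{w}$ is in $\Rep(\HH)$. If $x\cdot u = y$, then $o\cdot h = o$ by (P2) and (P3). Conversely, if $o\cdot h = o$, then $x\cdot(\ov{v}\otimes h\otimes w) = y$, and $\ov{v}\otimes h\otimes w$ contains $u$. For $u = \one$, the claim shows that the map is well defined and injective. For general $u$, it shows that the map is an isomorphism onto its image.
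\end{proof}

Transitive partial actions with a base point are therefore classified by the pairs $(\HH,S)$ with $\HH\leqslant\G$ and $[\one]\in S\subset X_{\HH}$.

\subsection{Link with dual quantum subgroups}

From now on, $\G = \bigast_{i\in I}\G_{i}$.

\begin{de}
A \emph{diagram} is a set $X$ with a base point $o$ and a partial action of $\Irr(\G_{i})$ for each $i\in I$. No compatibility between these is required. A \emph{morphism} of diagrams is a map $f$ preserving base points and such that $x\cdot\alpha = y$ implies $f(x)\cdot\alpha = f(y)$ for all letters $\alpha$.
\end{de}

The orbits of $\Irr(\G_{i})$ will be called \emph{$i$-orbits}, and orbits of different factors are regarded as distinct. For a reduced word $w = \alpha_{1}\cdots\alpha_{n}$, we set $x\cdot w = (\cdots(x\cdot\alpha_{1})\cdots)\cdot\alpha_{n}$ whenever each step is defined.

\begin{lem}\label{lem:diagram}
This defines a partial action of $\Irr(\G)$ on $X$.
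\end{lem}

\begin{proof}
Only (P3) needs an argument. Let $x\cdot w = y$ and $y\cdot w' = z$, and proceed by induction on the length of $w$. If the concatenation $ww'$ is reduced, there is nothing to prove. Otherwise $w = p\alpha$ and $w' = \beta q$ with $\alpha$ and $\beta$ in the same factor, and $w\otimes w'$ is a sum of representations $p\otimes\gamma\otimes q$ with $\gamma\subset\alpha\otimes\beta$ irreducible. Set $x' = x\cdot p$ and $z' = y\cdot\beta$. Then $x'\cdot\gamma = z'$ by (P3) for that factor. If $\gamma\neq\one$, the word $p\gamma q$ is reduced and sends $x$ to $z$. If $\gamma = \one$, then $x' = z'$ and the induction hypothesis applies to $p\otimes q$.
\end{proof}

\begin{de}
We denote by $\G(X)\leqslant\G$ the stabilizer of $o$ for this partial action. The diagram is a \emph{core} if each of its points is of the form $o\cdot p$, with $p$ a prefix of an element of $\Irr(\G(X))$.
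\end{de}

In other words, each point of a core lies on a reduced path from $o$ to $o$. Here is our first main result.

\begin{thm}\label{thm:classification}
The map $X\mapsto\G(X)$ is a bijection from isomorphism classes of cores to dual quantum subgroups of $\bigast_{i\in I}\G_{i}$. For two cores, $\G(X)\leqslant\G(X')$ if and only if there is a morphism $X\to X'$.
\end{thm}

\begin{proof}
Let $\HH\leqslant\G$. If $p$ is a prefix of $w\in\Irr(\HH)$, then $p\otimes\ov{p}\subset w\otimes\ov{w}$ by \eqref{eq:insert}, so $p$ has a class in $X_{\HH}$. Let $\Core(\HH)$ be the set of all these classes. Consider any set $X$ with $\Core(\HH)\subset X\subset X_{\HH}$. It is a diagram, with base point $[\one]$ and the restricted partial actions of the factors. We claim that
\begin{equation}\label{eq:sandwich}
\G(X) = \HH.
\end{equation}
If a reduced word leads from $[\one]$ to $[\one]$ letter by letter, then by (P3) it fixes $[\one]$ for the partial action of Proposition \ref{prop:transitive}, so it is in $\Irr(\HH)$. Conversely, let $w = \alpha_{1}\cdots\alpha_{n}\in\Irr(\HH)$ have prefixes $p_{0},\dots,p_{n}$. Then $p_{k-1}\otimes\alpha_{k}\otimes\ov{p}_{k} = p_{k}\otimes\ov{p}_{k}$ is in $\Rep(\HH)$, so $[p_{k-1}]\cdot\alpha_{k} = [p_{k}]$. Since $[p_{n}] = [\one]$, the claim is proved. It also follows that $\Core(\HH)$ is a core, whence surjectivity.

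Now let $X$ be any core with $\G(X) = \HH$. The partial action of Lemma \ref{lem:diagram} is transitive, so Proposition \ref{prop:transitive} identifies $X$ with a subset of $X_{\HH}$ through $o\cdot p\mapsto[p]$. By definition of a core, this subset is $\Core(\HH)$, whence injectivity.

A morphism $X\to X'$ clearly gives $\G(X)\leqslant\G(X')$. Conversely, if $\HH\leqslant\HH'$, then $[p]\mapsto[p]$ is a well-defined morphism $\Core(\HH)\to\Core(\HH')$, because $\Rep(\HH)\subset\Rep(\HH')$.
\end{proof}

\begin{rem}
Only fusion rules have been used. The same proof therefore classifies the full rigid tensor subcategories, closed under sums and subobjects, of a free product of rigid C*-tensor categories with simple units.
\end{rem}

\subsection{Finite generation}

Consider a partial action and a set $\Sigma$ of triples $(x,\alpha,y)$ with $x\cdot\alpha = y$. A \emph{chain} from $x_{0}$ to $x_{n}$ is a sequence of triples $(x_{k-1},\alpha_{k},x_{k})\in\Sigma$ for $1\leqslant k\leqslant n$, where $n\geqslant 0$. Its \emph{product} is $\alpha_{1}\otimes\cdots\otimes\alpha_{n}$. We say that $\Sigma$ \emph{generates} the partial action if each irreducible $\gamma$ with $x\cdot\gamma = y$ is contained in the product of a chain from $x$ to $y$.

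\begin{lem}\label{lem:schreier}
Let $\Sigma$ generate a partial action and let $x$ be a point. For each $y$ in its orbit choose $v_{y}$ with $x\cdot v_{y} = y$, taking $v_{x} = \one$. Then the stabilizer of $x$ is generated by the representations $v_{y}\otimes\alpha\otimes\ov{v}_{z}$, for $(y,\alpha,z)\in\Sigma$ in that orbit.

Moreover, a partial action on a finite set has a finite generating set if and only if all its stabilizers are finitely generated.
\end{lem}

\begin{proof}
These representations fix $x$, and by \eqref{eq:insert} the product of a chain from $x$ to $x$ is contained in a tensor product of them. This proves the first statement and one half of the second. For the other half, take finite self-conjugate generating sets of the stabilizers, and add one triple $(x,\alpha_{xy},y)$ for each pair of points in a common orbit. If $x\cdot\gamma = y$, then $\gamma\subset(\gamma\otimes\ov{\alpha}_{xy})\otimes\alpha_{xy}$ and $\gamma\otimes\ov{\alpha}_{xy}$ fixes $x$.
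\end{proof}

\begin{prop}\label{prop:fg}
Let $X$ be a core. Then $\G(X)$ is finitely generated if and only if $X$ is finite, has finitely many non-trivial orbits, and the stabilizer of each point in each factor is finitely generated.
\end{prop}

\begin{proof}
Under these conditions, each factor acts with a finite generating set, which can be taken empty for all but finitely many factors. The union of these sets generates the partial action of $\Irr(\G)$, and Lemma \ref{lem:schreier} applies.

Conversely, let the reduced words $w_{1},\dots,w_{r}$ generate $\G(X)$. Let $X'$ be the finite set of points visited when reading them from $o$. Let $\Sigma$ be the finite set of triples $(x,\alpha,y)$ used in doing so, together with their reverses $(y,\ov{\alpha},x)$. For $\gamma\in\Irr(\G_{i})$, declare that $x\cdot\gamma = y$ in $X'$ if $\gamma$ is contained in the product of a chain from $x$ to $y$ with letters in $\Irr(\G_{i})$. This implies $x\cdot\gamma = y$ in $X$, so it is single-valued, and (P1)--(P3) hold by construction. Thus $X'$ is a core, and $\G(X')$ contains the $w_{k}$ and is contained in $\G(X)$. By Theorem \ref{thm:classification} we have $X'\cong X$, and we conclude by Lemma \ref{lem:schreier}.
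\end{proof}

Say that a compact quantum group has the \emph{Howson property} if the intersection of two finitely generated dual quantum subgroups is always finitely generated. The next statement extends a theorem of B.~Baumslag on groups \cite{Bau}.

\begin{cor}\label{cor:howson}
If all the $\G_{i}$ have the Howson property, then so does $\bigast_{i\in I}\G_{i}$.
\end{cor}

\begin{proof}
Let $X$ and $X'$ be cores satisfying the conditions of Proposition \ref{prop:fg}. The product $X\times X'$ is a diagram for $(x,x')\cdot\alpha = (x\cdot\alpha,x'\cdot\alpha)$, and $\G(X\times X') = \G(X)\cap\G(X')$. Restricting it to the points lying on reduced paths from the base point to itself gives a finite core with the same quantum group. It has a non-trivial $i$-orbit only if $X$ does. Its stabilizers are intersections of two finitely generated dual quantum subgroups of a factor, so Proposition \ref{prop:fg} applies.
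\end{proof}

\section{Classification for the usual factors}\label{sec:examples}

By Proposition \ref{prop:transitive}, an $i$-orbit is just a non-empty subset of $X_{\LL}$ for some $\LL\leqslant\G_{i}$. Making Theorem \ref{thm:classification} explicit is thus a computation inside each factor. The table gives the result in the standard cases.

\begin{center}
\begin{tabular}{l|l|l}
Factor & Stabilizer $\LL$ & $X_{\LL}$ \\ \hline\hline
dual of a discrete group $\Gamma$ & dual of a subgroup $\Lambda$ & $\Lambda\backslash\Gamma$ \\ \hline
compact group $K$ & $K/M$, with $M$ closed and normal & $K$-invariant characters $M\to\T$ \\ \hline
$O_{N}^{+}$, $N\geqslant 2$ & trivial group or $O_{N}^{+}$ & one point \\
& $PO_{N}^{+}$ & two points \\ \hline
$S_{N}^{+}$, $N\geqslant 4$ & trivial group or $S_{N}^{+}$ & one point
\end{tabular}
\end{center}

For the second line, $v\otimes\ov{w}$ is trivial on $M$ exactly when $M$ acts in $v$ and $w$ by the same scalar character, and every invariant character occurs, by induction from $M$ to $K$. For the other lines, $O_{N}^{+}$ and $S_{N}^{+}$ have the fusion rules of $SU(2)$ and $SO(3)$ respectively \cite{Ba1, Ba3}. The two points of $X_{PO_{N}^{+}}$ are the classes of even and odd representations, and the fundamental representation $u$ exchanges them. For instance, a core for a free product of $n$ quantum permutation groups with $N\geqslant 4$ has a single point, so there are exactly $2^{n}$ dual quantum subgroups.

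\begin{ex}\label{ex:unitary}
For $O_{N}^{+}\ast\T$, let $X = \{o,x\}$ be a two-point orbit of the first factor, and let the only non-trivial relations for the second factor be $x\cdot\zeta = o$ and $o\cdot\ov{\zeta} = x$. By Lemma \ref{lem:schreier} with $v_{x} = \ov{\zeta}$, the quantum group $\G(X)$ is generated by $u\zeta$. It is the free complexification of $O_{N}^{+}$, which is $U_{N}^{+}$ by \cite{Ba2}.

All dual quantum subgroups of $O_{N}^{+}$, of $S_{N}^{+}$ and of compact Lie groups are finitely generated, and the Howson property passes to dual quantum subgroups. By Corollary \ref{cor:howson}, any free product of such quantum groups and of quantum groups $U_{N}^{+}$ has the Howson property.
\end{ex}

Theorem \ref{thm:classification} also applies to quantum groups which merely embed into a free product. Let $\G_{1}$ be non-trivial, let $\G_{2} = O_{N}^{+}$, and let $\WW\leqslant\G_{1}\ast\G_{2}$ be generated by the representations $u\otimes\alpha\otimes u$ for $\alpha\in\Irr(\G_{1})$.

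\begin{prop}\label{prop:wreathsubgroups}
The non-trivial dual quantum subgroups of $\WW$ are in bijection with the pairs $(\LL,S)$, where $\LL\leqslant\G_{1}$ and $[\one]\in S\subset X_{\LL}$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:schreier}, the core of $\WW$ is a $2$-orbit $\{o,x\}$ in which $\{o\}$ is a trivial $1$-orbit and $x$ is fixed by all of $\Irr(\G_{1})$. Let $f$ be a morphism from a core $Z$ to this one. A point of $Z$ other than $o$ is an interior point of a reduced path, so both its orbits are non-trivial. Hence $f^{-1}(o) = \{o\}$.

If $Z = \{o\}$, then $\G(Z)$ is trivial or $PO_{N}^{+}$. Otherwise the $2$-orbit of $o$ has a second point $x'$. At any further point $y$, the product $y\cdot u$ is undefined, since it would lie in $f^{-1}(o)$. The $2$-orbit of $y$ is therefore one point with stabilizer $PO_{N}^{+}$. It follows that $Z\setminus\{o\}$ is a single non-trivial $1$-orbit, and that this orbit, pointed at $x'$, determines $Z$.

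Conversely, any non-trivial pointed orbit gives in this way a diagram mapping to the core of $\WW$. It is a core: if $x'\cdot\alpha = y$ with $\alpha\neq\one$, then $y$ lies on the path $u\alpha\gamma\ov{\alpha}u$, for any non-trivial $\gamma\in\Irr(PO_{N}^{+})$. Matching $PO_{N}^{+}$ with the trivial orbit, we conclude by Proposition \ref{prop:transitive}.
\end{proof}

If $\G_{1}$ is a compact matrix quantum group of Kac type and $n\geqslant 4$, then $\G_{1}\wr_{\ast}S_{n}^{+}$ has the same fusion rules as $\WW$ by \cite{LT}, hence the same classification. For example, the quantum reflection group $\widehat{\Z}_{s}\wr_{\ast}S_{n}^{+}$ has $1+\sum_{d\mid s}2^{d-1}$ dual quantum subgroups. For $s = 2$ these are the four found in \cite[Sec 4]{FW}.

\section{Structure of the quantum subgroups}\label{sec:structure}

We now describe $\G(X)$ by generators and relations. Maps between algebras are applied to matrices entry by entry, and $E_{jk}$ denotes a matrix unit.

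\subsection{Two constructions}

An \emph{action} of $\KK$ on $M_{n}(\C)$ is a coaction $\sigma : M_{n}(\C)\to M_{n}(\O(\KK))$ which is a unital $*$-homomorphism. If $\KK\leqslant\G$ and $v$ is an $n$-dimensional representation of $\G$ with $v\otimes\ov{v}\in\Rep(\KK)$, then $\Ad(v) : b\mapsto vbv^{*}$ is an action of $\KK$.

\begin{de}\label{de:constructions}
Let $\sigma$ and $\tau$ be actions of $\KK$ on $M_{n}(\C)$ and $M_{m}(\C)$, and let $\LL$ be a compact quantum group.
\begin{enumerate}
\item The \emph{free wreath product} $\LL\wr_{\ast,\sigma}\KK$ is given by the universal unital $*$-algebra $R$ with unital $*$-homomorphisms
\begin{equation*}
\iota : \O(\KK)\to R \quad\text{and}\quad \rho : M_{n}(\O(\LL))\to M_{n}(R)
\end{equation*}
such that $\rho = \iota\circ\sigma$ on $M_{n}(\C)$.
\item The \emph{free linking} $\KK\langle\sigma,\tau\rangle$ is given by the universal unital $*$-algebra $R$ with unital $*$-homomorphisms
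\begin{equation*}
\iota : \O(\KK)\to R \quad\text{and}\quad \rho : M_{n+m}(\C)\to M_{n+m}(R)
\end{equation*}
such that $\rho = \iota\circ(\sigma\oplus\tau)$ on the block diagonal subalgebra $M_{n}(\C)\oplus M_{m}(\C)$.
\end{enumerate}
In both cases the coproduct is preserved by $\iota$ and satisfies
\begin{equation}\label{eq:coproduct}
\Delta\big(\rho(E_{kl}a)_{gh}\big) = \sum_{r,s}\rho(E_{rs}a_{(1)})_{gh}\otimes\rho(E_{kl}a_{(2)})_{rs},
\end{equation}
where $a\in\O(\LL)$ in the first case and $a = 1$ in the second.
\end{de}

The first construction is that of Fima and Troupel \cite{FT}, for an action on a matrix algebra. We only use the presentation above, and whenever one of these algebras occurs below we prove that it is a CQG-algebra. For $n = m = 1$, the two constructions are $\LL\ast\KK$ and $\KK\ast\T$.

\subsection{A gluing lemma}

Given a diagram $X$, let $A(x,y)$ be the sum of the spaces $C(w)$ over the reduced words with $x\cdot w = y$, and set $A_{i}(x,y) = A(x,y)\cap\O(\G_{i})$. By Lemma \ref{lem:diagram},
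\begin{equation*}
A(x,y)A(y,z)\subset A(x,z),\qquad A(x,y)^{*} = A(y,x),\qquad A(o,o) = \O(\G(X)).
\end{equation*}

\begin{de}
A \emph{model} of $A$ over a unital $*$-algebra $R$ consists of integers $n_{x}\geqslant 1$ and linear maps $\varphi_{xy} : A(x,y)\to M_{n_{x},n_{y}}(R)$ such that
\begin{equation*}
\varphi_{xy}(a)\varphi_{yz}(b) = \varphi_{xz}(ab) \quad\text{and}\quad \varphi_{xy}(a)^{*} = \varphi_{yx}(a^{*}).
\end{equation*}
Its \emph{units} are the projections $\varphi_{xx}(1)$. Models of $A_{i}$ are defined in the same way.
\end{de}

Since $A_{i}(x,y) = 0$ unless $x$ and $y$ are in the same $i$-orbit, a model of $A_{i}$ can be prescribed independently on each $i$-orbit.

\begin{lem}\label{lem:gluing}
For each $i\in I$ let $\varphi^{i}$ be a model of $A_{i}$ over $R$, and assume that they all have the same units $P_{x}\in M_{n_{x}}(R)$. Then they extend to a unique model of $A$.
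\end{lem}

\begin{proof}
We have $A_{i}(x,y) = \delta_{xy}\C1\oplus A_{i}^{\circ}(x,y)$, where the second summand is spanned by coefficients of letters. A reduced word and a starting point determine all the intermediate points. Hence Theorem \ref{thm:wang} and \eqref{eq:coeff} show that multiplication identifies $A(x,y)$ with
\begin{equation*}
\delta_{xy}\C1\oplus\bigoplus A_{i_{1}}^{\circ}(x,x_{1})\otimes A_{i_{2}}^{\circ}(x_{1},x_{2})\otimes\cdots\otimes A_{i_{n}}^{\circ}(x_{n-1},y).
\end{equation*}
The sum is over $n\geqslant 1$, indices with $i_{k}\neq i_{k+1}$, and points $x_{k}\in X$. Omitting the points from the notation, we can and must set $\varphi(1) = P_{x}$ and $\varphi(a_{1}\cdots a_{n}) = \varphi^{i_{1}}(a_{1})\cdots\varphi^{i_{n}}(a_{n})$. This is compatible with adjoints.

For multiplicativity, it suffices to show that $\varphi(ab) = \varphi^{i}(a)\varphi(b)$ for $a\in A_{i}^{\circ}(x',x)$ and $b = a_{1}\cdots a_{n}$ as above. This is the definition if $i\neq i_{1}$. If $i = i_{1}$, write $aa_{1} = \lambda1+c$ with $c\in A_{i}^{\circ}(x',x_{1})$, where $\lambda = 0$ unless $x' = x_{1}$. Then
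\begin{equation*}
\varphi(ab) = \varphi^{i}(\lambda1+c)\varphi(a_{2}\cdots a_{n}) = \varphi^{i}(a)\varphi^{i}(a_{1})\varphi(a_{2}\cdots a_{n}) = \varphi^{i}(a)\varphi(b).\qedhere
\end{equation*}
\end{proof}

\subsection{The structure theorem}

Let $X$ be a core. Its \emph{incidence graph} is the bipartite graph whose vertices are the points and the non-trivial orbits of $X$, with an edge $(x,i)$ between $x$ and its $i$-orbit whenever that orbit is non-trivial. It is connected. We will rebuild $X$ one edge at a time.

Let $Y$ be a connected subgraph containing $o$. Let $X_{Y}$ be the set of points of $X$ which are vertices of $Y$. For a letter $\alpha\in\Irr(\G_{i})$, keep the relation $x\cdot\alpha = y$ if both $(x,i)$ and $(y,i)$ are edges of $Y$. For each $i$ this is the disjoint union of a restricted partial action and of trivial orbits, so $X_{Y}$ is a diagram. It is transitive because $Y$ is connected. Set $\HH_{Y} = \G(X_{Y})$. We write $A_{Y}$ for the spaces of coefficients of $X_{Y}$, and keep the notation $A_{i}$ for those of $X$.

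\begin{prop}\label{prop:edge}
Let $Y'$ be obtained from $Y$ by adding an edge $(x,i)$, which joins $x$ to the orbit $c$ and has at least one end in $Y$.
\begin{enumerate}
\item[(a)] If $x\notin Y$, then $\HH_{Y'} = \HH_{Y}$.
\item[(b)] If $c\notin Y$, then $\HH_{Y'}\cong\LL\wr_{\ast,\Ad(v)}\HH_{Y}$, where $\LL\leqslant\G_{i}$ is the stabilizer of $x$.
\item[(c)] If $x,c\in Y$, then $\HH_{Y'}\cong\HH_{Y}\langle\Ad(v),\Ad(w)\rangle$.
\end{enumerate}
Here $v$ and $w$ are representations of $\G$ with $v\otimes\ov{v},w\otimes\ov{w}\in\Rep(\HH_{Y})$. The isomorphisms turn $\iota$ into the inclusion, and $\rho$ into conjugation by $v$ in case (b) and by $v\oplus w$ in case (c).
\end{prop}

\begin{proof}
In case (a), $x$ is different from $o$ and lies in only one non-trivial orbit of $X_{Y'}$, so no reduced path from $o$ to $o$ visits it. In the other cases $X_{Y}$ and $X_{Y'}$ have the same points, and we start with an argument common to both.

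\emph{A criterion.} For each point $y$ choose $v_{y}$ with $o\cdot v_{y} = y$ in $X_{Y}$, taking $v_{o} = \one$. Let $s_{y}$ be the first column of $v_{y}$. Its entries lie in $A_{Y}(o,y)$, and $s_{y}^{*}s_{y} = 1$. Set $v = v_{x}$ and $n = \dim(v)$. For any unital $*$-homomorphism $\iota : \O(\HH_{Y})\to R$, the formula
\begin{equation*}
\varphi_{yz}(a) = \iota(s_{y}as_{z}^{*})
\end{equation*}
defines a model of $A_{Y}$, with units $P_{y} = \iota(s_{y}s_{y}^{*})$ and with $\varphi_{oo} = \iota$. Suppose that we have a $*$-homomorphism $\Phi : R\to\O(\HH_{Y'})$ and a model $\psi$ of $A_{Y'}$ extending $\varphi$ such that
\begin{equation}\label{eq:section}
\Phi(\psi_{yz}(a)) = s_{y}as_{z}^{*}\quad\text{for all }a\in A_{Y'}(y,z).
\end{equation}
We claim that $\Phi$ is bijective as soon as the entries of the matrices $\psi_{yz}(a)$ generate $R$. Indeed, $\Psi = \psi_{oo}$ is a $*$-homomorphism with $\Phi\circ\Psi = \id$. The $(j,k)$ entry of $\Psi(s_{y}as_{z}^{*})$ is
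\begin{equation*}
\psi_{oy}(s_{y,j})\psi_{yz}(a)\psi_{zo}(s_{z,k}^{*}) = \iota(s_{y,j}s_{y}^{*})\,\psi_{yz}(a)\,\iota(s_{z}s_{z,k}^{*}) = \big(P_{y}\psi_{yz}(a)P_{z}\big)_{jk} = \psi_{yz}(a)_{jk}.
\end{equation*}
So $\Psi$ is onto, which proves the claim. Both sides of \eqref{eq:section} are models, so by Lemma \ref{lem:gluing} it is enough to check that equation on each orbit. The same goes for the fact that $\psi$ extends $\varphi$.

\emph{Case (b).} The only change from $X_{Y}$ to $X_{Y'}$ is that the trivial $i$-orbit $\{x\}$ acquires the stabilizer $\LL$. Let $(R,\iota,\rho)$ define $\LL\wr_{\ast,\Ad(v)}\HH_{Y}$. For $b\in M_{n}(\O(\LL))$, the entries of $vbv^{*}$ lie in $A_{Y'}(o,o)$. The universal property gives $\Phi : R\to\O(\HH_{Y'})$ such that $\Phi\circ\iota$ is the inclusion and $\Phi(\rho(b)) = vbv^{*}$. The elements $v_{gk}av_{hl}^{*}$ satisfy \eqref{eq:coproduct}, so $\Phi$ respects the coproducts.

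On the $i$-orbit $\{x\}$, use the model $a\mapsto\rho(E_{11}a)$ for $a\in\O(\LL)$. Its unit is $\iota(vE_{11}v^{*}) = P_{x}$, and $\Phi(\rho(E_{11}a)) = s_{x}as_{x}^{*}$. On all other orbits use $\varphi$. Lemma \ref{lem:gluing} yields a model $\psi$ extending $\varphi$ and satisfying \eqref{eq:section}. Since $\rho(E_{kl}a) = \rho(E_{k1})\rho(E_{11}a)\rho(E_{1l})$, the algebra $R$ is generated by the image of $\iota$ and the entries of the $\rho(E_{11}a)$. The criterion applies.

\emph{Case (c).} Let $O$ be the set of points adjacent to $c$ in $Y$. It is non-empty and does not contain $x$. The only change from $X_{Y}$ to $X_{Y'}$ is that the $i$-orbit $O$ and the trivial $i$-orbit $\{x\}$ are replaced by the single orbit $O' = O\cup\{x\}$, with the partial action restricted from $X$. Pick $y_{0}\in O$ and $\alpha\in\Irr(\G_{i})$ with $y_{0}\cdot\alpha = x$, and set $w = v_{y_{0}}\otimes\alpha$ and $m = \dim(w)$. As $\alpha\otimes\ov{\alpha}$ fixes $y_{0}$ in $X_{Y}$, we have $w\otimes\ov{w}\in\Rep(\HH_{Y})$.

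Let $(R,\iota,\rho)$ define $\HH_{Y}\langle\Ad(v),\Ad(w)\rangle$. Since $o\cdot(v\oplus w) = x$ in $X_{Y'}$, there is $\Phi : R\to\O(\HH_{Y'})$ such that $\Phi\circ\iota$ is the inclusion and $\Phi\circ\rho = \Ad(v\oplus w)$. It respects the coproducts as before. Let $t$ be the first column of $w$. The matrix $\rho(E_{1,n+1})$ vanishes outside its upper right block $\theta\in M_{n,m}(R)$, and
\begin{equation*}
\theta\theta^{*} = P_{x},\qquad \theta^{*}\theta = \iota(tt^{*}),\qquad \theta\theta^{*}\theta = \theta,\qquad \Phi(\theta) = s_{x}t^{*}.
\end{equation*}

Set $t_{x} = t$ and $\theta_{x} = \theta$, and set $t_{y} = s_{y}$ and $\theta_{y} = P_{y}$ for $y\in O$. The entries of $t$ lie in $A_{Y}(o,y_{0})A_{i}(y_{0},x)$, and $A_{i}(y,z)\subset A_{Y}(y,z)$ for $y,z\in O$. Therefore, for all $y,z\in O'$ and $a\in A_{i}(y,z)$, the matrix $t_{y}at_{z}^{*}$ has its entries in $\O(\HH_{Y})$. We may thus define
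\begin{equation*}
\psi^{i}_{yz}(a) = \theta_{y}\,\iota(t_{y}at_{z}^{*})\,\theta_{z}^{*}.
\end{equation*}
Because $\theta_{z}^{*}\theta_{z} = \iota(t_{z}t_{z}^{*})$ and $t_{z}^{*}t_{z} = 1$, this is a model on $O'$ with units $P_{y}$. It satisfies \eqref{eq:section} because $\Phi(\theta_{y}) = s_{y}t_{y}^{*}$, and it agrees with $\varphi$ on $O$. Using $\varphi$ on all other orbits, Lemma \ref{lem:gluing} again yields $\psi$.

The $*$-algebra $R$ is generated by the image of $\iota$ and the entries of $\theta$. Since $\sum_{k}\alpha_{k1}^{*}\alpha_{k1} = 1$, we have
\begin{equation*}
\sum_{k}\psi_{xy_{0}}(\alpha_{k1}^{*})\,\iota(s_{y_{0}}\alpha_{k1}t^{*}) = \theta\sum_{k}\iota(t\alpha_{k1}^{*}\alpha_{k1}t^{*}) = \theta\,\iota(tt^{*}) = \theta,
\end{equation*}
so the criterion applies.
\end{proof}

We can now prove our second main result.

\begin{thm}\label{thm:kurosh}
Let $\HH$ be a dual quantum subgroup of $\G = \bigast_{i\in I}\G_{i}$. There are an ordinal $\kappa$ and an increasing family $(\HH_{\lambda})_{\lambda\leqslant\kappa}$ of dual quantum subgroups, with $\HH_{0}$ trivial, $\HH_{\kappa} = \HH$ and $\O(\HH_{\lambda}) = \bigcup_{\mu<\lambda}\O(\HH_{\mu})$ at limit ordinals, such that each step has one of the forms
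\begin{equation*}
\HH_{\lambda+1}\cong\LL\wr_{\ast,\sigma}\HH_{\lambda}\quad\text{with }\LL\leqslant\G_{i}\text{ for some }i,\qquad\text{or}\qquad\HH_{\lambda+1}\cong\HH_{\lambda}\langle\sigma,\tau\rangle.
\end{equation*}
The actions $\sigma$ and $\tau$ are given by conjugation by representations of $\G$. Moreover:
\begin{itemize}
\item there is one step of the first form for each non-trivial orbit of $\Core(\HH)$, and $\LL$ is the stabilizer of one of its points;
\item the number of steps of the second form is the rank of the fundamental group of the incidence graph;
\item if $\HH$ is a compact matrix quantum group, then $\kappa$ is finite.
\end{itemize}
\end{thm}

\begin{proof}
Well-order the edges of the incidence graph of $\Core(\HH)$ so that edges closer to $o$ come first. Each initial segment spans, together with $o$, a connected subgraph $Y$, and the next edge has an end in $Y$. The corresponding $\HH_{Y}$ increase from the trivial group to $\HH$. At limit ordinals we get the union, since a word uses finitely many edges. Each step is described by Proposition \ref{prop:edge}, and we discard those of type (a).

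Type (b) occurs once for each non-trivial orbit. The edges of types (a) and (b) are those which bring a new vertex, so they form a spanning tree, and the edges of type (c) are the remaining ones. If $\HH$ is finitely generated, the graph is finite by Proposition \ref{prop:fg}.
\end{proof}

\begin{rem}
If the $\G_{i}$ are duals of discrete groups, then $v$ and $w$ can be taken one-dimensional. Each step is then a free product with a conjugate of a subgroup of a factor, or with $\Z$, and we recover Kurosh's theorem.

For the quantum group $\WW$ of Section \ref{sec:examples}, the incidence graph is a segment and we get $\WW\cong\G_{1}\wr_{\ast,\Ad(u)}PO_{N}^{+}$, in agreement with \cite[Sec 6]{FW}. In Example \ref{ex:unitary} it is a square and we get $U_{N}^{+}\cong PO_{N}^{+}\langle\Ad(u),\tau\rangle$, with $\tau$ the trivial action on $\C$. This is the sense in which free linking is a relative form of free complexification. The same example shows that ordinary free products do not suffice, since $U_{N}^{+}$ is not a free product \cite{Wa2} and, unlike $O_{N}^{+}$ and $\T$, has non-commutative fusion rules.
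\end{rem}

\section{Applications to free product decompositions}\label{sec:decomposition}

A compact quantum group is \emph{freely indecomposable} if it is non-trivial and is not a free product of two non-trivial ones. For groups, the indecomposable free factors other than $\Z$ are unique up to conjugacy. This fails for quantum groups. The automorphism $u\mapsto u\zeta$, $\zeta\mapsto\zeta$ of $U_{N}^{+}\ast\T$ sends $U_{N}^{+}$ to a free factor which is not conjugate to it by a group-like element, as one sees by applying the counit of $U_{N}^{+}$. We will nevertheless obtain uniqueness up to isomorphism.

\subsection{Free factors}

We denote by $G$, $G_{i}$, $H$, $K$ the groups of one-dimensional representations of $\G$, $\G_{i}$, $\HH$, $\KK$. By Theorem \ref{thm:wang}, $G = \bigast_{i}G_{i}$. We call $\HH$ a \emph{free factor} of $\G$ if $\G = \HH\ast\KK$ for some $\KK\leqslant\G$.

\begin{lem}\label{lem:freefactor}
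If $\HH$ is a free factor of $\G$, then $Hg\mapsto[g]$ is a bijection from $H\backslash G$ to $X_{\HH}$.
\end{lem}

\begin{proof}
Only surjectivity needs a proof. Let $w$ be irreducible with $w\otimes\ov{w}\in\Rep(\HH)$, and see it as a reduced word for $\HH\ast\KK$. Write $w = h\otimes g$, where $h\in\Irr(\HH)$ and $g$ is empty or starts with a letter from $\KK$. Suppose that $g$ has a letter $\alpha$ of dimension at least $2$, and write $w = p\alpha q$. There is a non-trivial irreducible $\gamma\subset\alpha\otimes\ov{\alpha}$, and $w\otimes\ov{w}$ contains the reduced word $p\gamma\ov{p}$. This word has a letter from $\KK$, a contradiction. Hence $g\in G$ and $[w] = [g]$.
\end{proof}

The next object replaces the family of intersections of one subgroup with the conjugates of another. Given $\HH,\KK\leqslant\G$, choose a representative $g_{a}$ of each double coset $a\in H\backslash G/K$ and set
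\begin{equation*}
B(a,b) = \O(\HH)\cap g_{a}\O(\KK)g_{b}^{-1}.
\end{equation*}
Each of these spaces is a sum of spaces $C(\alpha)$. We have $B(a,b)B(b,c)\subset B(a,c)$, $B(a,b)^{*} = B(b,a)$ and $1\in B(a,a)$.

\begin{de}
We denote by $D(\HH,\KK)$ the universal unital $*$-algebra with linear maps $\pi_{ab} : B(a,b)\to D(\HH,\KK)$ such that
\begin{equation*}
\pi_{ab}(m)\pi_{bc}(m') = \pi_{ac}(mm'),\qquad \pi_{ab}(m)^{*} = \pi_{ba}(m^{*}),\qquad \pi_{aa}(1) = 1.
\end{equation*}
By universality, it has a unique $*$-bialgebra structure for which the $\pi_{ab}$ are coalgebra maps.
\end{de}

\begin{lem}\label{lem:symmetry}
Up to isomorphism of $*$-bialgebras, $D(\HH,\KK)$ does not depend on the representatives, and $D(\HH,\KK)\cong D(\KK,\HH)$.
\end{lem}

\begin{proof}
Replacing $g_{a}$ by $h_{a}g_{a}k_{a}$ replaces $B(a,b)$ by $h_{a}B(a,b)h_{b}^{-1}$. Exchanging $\HH$ and $\KK$ and using the representatives $g_{a}^{-1}$ replaces it by $g_{a}^{-1}B(a,b)g_{b}$. In both cases the obvious bijections preserve products, adjoints, units and coproducts.
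\end{proof}

\begin{prop}\label{prop:freefactor}
Let $\HH$ be a free factor of $\G = \bigast_{i\in I}\G_{i}$. Let $F$ be the quotient of $H$ by the normal subgroup generated by all the $H\cap gG_{i}g^{-1}$, for $g\in G$ and $i\in I$. Then $F$ is a free group, each $D(\HH,\G_{i})$ is a CQG-algebra, and
\begin{equation*}
\O(\HH)\cong\C[F]\ast\bigast_{i\in I}D(\HH,\G_{i}).
\end{equation*}
\end{prop}

\begin{proof}
We use the diagram $X = X_{\HH} = H\backslash G$. By \eqref{eq:sandwich} and Proposition \ref{prop:transitive},
\begin{equation*}
A(o,o) = \O(\HH)\quad\text{and}\quad A_{i}(Hg,Hg') = \O(\G_{i})\cap g^{-1}\O(\HH)g'.
\end{equation*}
Consider the graph with vertex set $X\sqcup\bigsqcup_{i}H\backslash G/G_{i}$ and with an edge $(x,i)$ between $x$ and $xG_{i}$ for all $x$ and $i$. It is the quotient by $H$ of the Bass--Serre tree of $G = \bigast_{i}G_{i}$. When a group acts on a tree without inversion, its quotient by the subgroup generated by the vertex stabilizers is the fundamental group of the quotient graph \cite[I.5.4]{Se}. Fixing a spanning tree $T$ rooted at $o$, we may therefore identify $F$ with the free group on symbols $t_{e}$ indexed by the edges $e\notin T$. We set $t_{e} = 1$ for $e\in T$.

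We first choose representatives adapted to $T$. For $a\in H\backslash G/G_{i}$, let $x_{a}\in X$ be its parent in $T$. For each edge $e = (x,i)$ with $xG_{i} = a$, choose $k_{e}\in G_{i}$ such that $x_{a}k_{e} = x$, with $k_{e} = 1$ if $x = x_{a}$. Set $g_{o} = 1$ and, inductively, $g_{x} = g_{x_{a}}k_{e}$ if $e\in T$ joins $x$ to its parent $a$. Then $x = Hg_{x}$ for all $x$, and we use $g_{a} = g_{x_{a}}$ to define $D(\HH,\G_{i})$. For any edge $e$ between $x$ and $a$, the element $f_{e} = g_{a}k_{e}g_{x}^{-1}$ lies in $H$, and $f_{e} = 1$ if $e\in T$.

Let $R$ be the free product in the statement. There is a morphism of $*$-bialgebras $\Phi : R\to\O(\HH)$ with $\Phi(t_{e}) = f_{e}$ and $\Phi(\pi_{ab}(m)) = m$. For $m\in A_{i}(x,y)$, write $e = (x,i)$, $e' = (y,i)$, $a = xG_{i}$ and $b = yG_{i}$, and set
\begin{equation*}
\psi^{i}_{xy}(m) = t_{e}^{-1}\,\pi_{ab}\big(g_{a}k_{e}\,m\,k_{e'}^{-1}g_{b}^{-1}\big)\,t_{e'}.
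\end{equation*}
The argument of $\pi_{ab}$ is in $B(a,b)$ because $x = Hg_{a}k_{e}$ and $y = Hg_{b}k_{e'}$. These are models of the $A_{i}$ with all units equal to $1\in R$, and $\Phi(\psi^{i}_{xy}(m)) = g_{x}mg_{y}^{-1}$. By Lemma \ref{lem:gluing} they extend to a model $\psi$ of $A$ satisfying the same identity. In particular, $\Psi = \psi_{oo}$ satisfies $\Phi\circ\Psi = \id$.

For an edge $e$ between $x$ and $a$, the definition gives $\psi_{x_{a}x}(k_{e}) = t_{e}$. By induction along $T$, we get $g_{x}\in A(o,x)$ and $\psi_{ox}(g_{x}) = 1$. Hence $\psi_{xy}(m) = \Psi(g_{x}mg_{y}^{-1})$ for all $m\in A(x,y)$. The image of $\Psi$ therefore contains the $t_{e}$, as well as the elements $\pi_{ab}(m) = \psi_{x_{a}x_{b}}(g_{a}^{-1}mg_{b})$. So $\Psi$ is onto and $\Phi$ is an isomorphism.

Finally, $D(\HH,\G_{i})$ embeds into $R$, since the counits of the other factors give a retraction. Its image under $\Phi$ is the $*$-algebra generated by the spaces $B(a,b)$, which is the algebra of a dual quantum subgroup.
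\end{proof}

\subsection{Existence and uniqueness}

We first extend Kurosh's refinement theorem.

\begin{thm}\label{thm:refinement}
Let $\G = \bigast_{i\in I}\G_{i} = \bigast_{j\in J}\HH_{j}$ be two free product decompositions of a compact quantum group. There are compact quantum groups $\DD_{ij}$ and free groups $F_{i}$ and $F'_{j}$ such that
\begin{equation*}
\G_{i}\cong\widehat{F}_{i}\ast\bigast_{j\in J}\DD_{ij},\qquad \HH_{j}\cong\widehat{F}'_{j}\ast\bigast_{i\in I}\DD_{ij},\qquad \bigast_{i\in I}F_{i}\cong\bigast_{j\in J}F'_{j}.
\end{equation*}
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:freefactor} to each $\HH_{j}$ with respect to the first decomposition, and to each $\G_{i}$ with respect to the second. By Lemma \ref{lem:symmetry} we obtain the first two isomorphisms, with $\O(\DD_{ij}) = D(\HH_{j},\G_{i})$. Since $G = \bigast_{j}H_{j}$, the group $\bigast_{j}F'_{j}$ is the quotient of $G$ by the normal closure of all the $H_{j}\cap gG_{i}g^{-1}$. Likewise, $\bigast_{i}F_{i}$ is the quotient of $G$ by the normal closure of all the $G_{i}\cap gH_{j}g^{-1}$. These two normal subgroups coincide.
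\end{proof}

This leads to our third main result.

\begin{thm}\label{thm:unique}
Let $\G$ be a compact matrix quantum group with a fundamental representation of dimension $d$. Then $\G$ is a free product of at most $d$ freely indecomposable compact quantum groups, and these are unique up to isomorphism and permutation.
\end{thm}

\begin{proof}
Let $\G = \bigast_{i\in I}\G_{i}$ with all factors non-trivial. We claim that $|I|\leqslant d$. Decompose the fundamental representation into reduced words $w_{1},\dots,w_{r}$. Since dimensions multiply, $w_{k}$ has at most $\log_{2}\dim(w_{k})\leqslant\dim(w_{k})-1$ letters of dimension at least $2$. The set $I_{0}$ of factors containing such a letter thus has at most $d-r$ elements.

Applying the counit to these factors gives a surjection from $\O(\G)$ onto $\bigast_{i\notin I_{0}}\O(\G_{i})$, which sends each $w_{k}$ to a group-like element times the identity matrix. The target is therefore the algebra of a group with $r$ generators, and this group is a free product of $|I\setminus I_{0}|$ non-trivial groups. By Grushko's theorem \cite{LS}, the minimal number of generators of a group is additive under free products. Hence $|I\setminus I_{0}|\leqslant r$ and the claim follows. A decomposition with the largest possible number of non-trivial factors has freely indecomposable factors.

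Now apply Theorem \ref{thm:refinement} to two decompositions into freely indecomposable factors. For each $i$, either $F_{i}\cong\Z$ and all the $\DD_{ij}$ are trivial, or $F_{i}$ is trivial and exactly one $\DD_{ij}$ is not. The same holds for each $j$. The non-trivial $\DD_{ij}$ thus match the factors of the second kind bijectively, with $\G_{i}\cong\DD_{ij}\cong\HH_{j}$. The other factors are copies of $\T$, and on both sides their number is the rank of $\bigast_{i}F_{i}\cong\bigast_{j}F'_{j}$.
\end{proof}

Counting indecomposable factors gives a cancellation law.

\begin{cor}
If $\G$, $\G'$ and $\KK$ are compact matrix quantum groups with $\G\ast\KK\cong\G'\ast\KK$, then $\G\cong\G'$.
\end{cor}

\begin{rem}
The bound in Theorem \ref{thm:unique} is attained by the dual of the free group of rank $d$. However, the minimal dimension of a fundamental representation is not additive. If $u$ is the two-dimensional irreducible representation of $S_{3}$, then $u\zeta\otimes\ov{u\zeta}$ contains $u$. So $u\zeta$ generates $S_{3}\ast\T$, although $S_{3}$ alone already requires dimension $2$.
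\end{rem}

\section{Connection to rooted graphs}\label{sec:graphs}

We end with the isomorphism problem for the dual quantum subgroups of $\G = \bigast_{i\in I}U_{N_{i}}^{+}$, where $N_{i}\geqslant 2$. In this section graphs may have loops and multiple edges. Each oriented edge $e$ has an opposite $\ov{e}\neq e$ and an integer \emph{weight} $N_{e} = N_{\ov{e}}\geqslant 2$. Walks are allowed to backtrack.

Given such a graph $Y$, let $\O(U_{Y}^{+})$ be the universal $*$-algebra generated by the entries of unitary matrices $u_{e}$ of size $N_{e}$, subject to $(u_{\ov{e}})_{jk} = (u_{e})_{jk}^{*}$. Thus $U_{Y}^{+}$ is a free product with one factor $U_{N_{e}}^{+}$ for each pair $\{e,\ov{e}\}$. By \cite{Ba2} and Theorem \ref{thm:wang}, its irreducible representations are indexed by all words on the oriented edges. Conjugation reverses a word and each of its edges, and
\begin{equation}\label{eq:fusion}
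w\otimes w' = \bigoplus_{w = ac,\ w' = \ov{c}b}ab.
\end{equation}
Lengths and prefixes now refer to this alphabet. In particular,
\begin{equation}\label{eq:prefixes}
w\otimes\ov{w} = \bigoplus_{p\text{ prefix of }w}p\ov{p}.
\end{equation}

\begin{de}
For a connected weighted graph $Y$ with root $o$, we denote by $\Pi^{+}(Y,o)\leqslant U_{Y}^{+}$ the dual quantum subgroup whose irreducible representations are the closed walks at $o$.
\end{de}

This makes sense by \eqref{eq:fusion}, and $\G$ itself corresponds to a graph with one vertex. Let $u_{i}$ be the fundamental representation of $U_{N_{i}}^{+}$. A \emph{labelling} of $Y$ assigns to each oriented edge $e$ an element $\ell(e)\in\{u_{i},\ov{u}_{i}\mid i\in I\}$ of dimension $N_{e}$, in such a way that $\ell(\ov{e}) = \ov{\ell(e)}$ and that distinct edges with the same origin have distinct labels.

\begin{prop}\label{prop:graphs}
Up to isomorphism, the dual quantum subgroups of $\G$ are exactly the $\Pi^{+}(Y,o)$ for which $Y$ admits a labelling.
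\end{prop}

For finite $I$, the second half of the proof recovers the list of \cite{HK} in another form. We include the short argument for completeness.

\begin{proof}
A labelling gives a morphism $\O(U_{Y}^{+})\to\O(\G)$ sending $u_{e}$ to $\ell(e)$. If $e'e$ is a walk, then $e' = \ov{e}$ if and only if $\ell(e') = \ov{\ell(e)}$. Comparing $w\otimes e$ with $\ell(w)\otimes\ell(e)$ through \eqref{eq:fusion}, we see by induction that the morphism sends each walk $w$ to the irreducible representation $\ell(w)$. Distinct walks from $o$ have distinct labels. The morphism is therefore injective on $\O(\Pi^{+}(Y,o))$, and it identifies $\Pi^{+}(Y,o)$ with the dual quantum subgroup formed by the labels of closed walks.

Conversely, let $\HH\leqslant\G$. Draw an edge labelled $\ell\in\{u_{i},\ov{u}_{i}\}$ from $x\in X_{\HH}$ to $x\cdot\ell$ whenever this is defined, and let $Y$ be the component of $[\one]$. By (P3), labels of closed walks at $[\one]$ are in $\Irr(\HH)$. Let $w\in\Irr(\HH)$. By \eqref{eq:prefixes}, each prefix $p$ of $w$ satisfies $p\otimes\ov{p}\subset w\otimes\ov{w}$, so it has a class in $X_{\HH}$. If $p\ell$ is the next prefix, then $[p]\cdot\ov{p} = [\one]$, $[\one]\cdot(p\ell) = [p\ell]$ and $\ell\subset\ov{p}\otimes(p\ell)$. Hence $[p]\cdot\ell = [p\ell]$, and $w$ is the label of a closed walk.
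\end{proof}

The fundamental group of a graph only remembers a rank. Its quantum counterpart remembers the whole graph.

\begin{thm}\label{thm:graphs}
The quantum groups $\Pi^{+}(Y,o)$ and $\Pi^{+}(Y',o')$ are isomorphic if and only if $(Y,o)$ and $(Y',o')$ are isomorphic as weighted rooted graphs.
\end{thm}

\begin{proof}
It suffices to reconstruct $(Y,o)$ from the fusion rules and dimensions of $\Pi^{+}(Y,o)$. By \eqref{eq:prefixes}, the length $|w|$ of a closed walk is the number of components of $w\otimes\ov{w}$ minus one. The irreducible representations occurring in some $w\otimes\ov{w}$ are exactly the $p\ov{p}$, with $p$ any walk starting at $o$. Identifying $p$ with $p\ov{p}$, we recover the set of these walks, their lengths, and the relation ``$p$ is a prefix of $w$''.

For $\varepsilon\in\{0,1\}$, write $p\approx_{\varepsilon}q$ if there is a closed walk $w$ of length $|p|+|q|-\varepsilon$ such that $p$ is a prefix of $w$ and $q$ is a prefix of $\ov{w}$. Then $p\approx_{0}q$ means that $p$ and $q$ end at the same vertex. Similarly, $p\approx_{1}q$ means that $p$ and $q$ are non-empty and that their last edges are opposite.

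The vertices are thus the classes of $\approx_{0}$, and the root is the class of the empty walk. The oriented edges are the classes of non-empty walks for the relation ``$p\approx_{1}r\approx_{1}q$ for some $r$''. The opposite of an edge is given by $\approx_{1}$, and its endpoint is the $\approx_{0}$-class containing it. This recovers the rooted graph, together with the sequence of edges of each walk.

By \eqref{eq:prefixes}, $\dim(p)^{2}$ is the sum of the $\dim(q\ov{q})$ over the prefixes $q$ of $p$, so $\dim(p)$ is known too. Given an edge $e$, orient it so that its origin is no farther from $o$ than its endpoint, and let $p$ be a shortest walk from $o$ to that origin. Then $p$ does not end with $\ov{e}$, so $p\otimes e = pe$ and $N_{e} = \dim(pe)/\dim(p)$.
\end{proof}

For $\G = U_{N}^{+}$, a graph with a labelling is either a cycle of length $k\geqslant 1$, or a line with $k$ and $k'$ edges on the two sides of the root, where $0\leqslant k,k'\leqslant\infty$. These are the families $W^{(k)}$ and $W^{(k,k')}$ of \cite{FW}, and Theorem \ref{thm:graphs} shows that the only isomorphisms between distinct members come from exchanging $k$ and $k'$. With two factors there are many more isomorphism classes, whereas the subgroups of a free group of rank two fall into countably many.

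\begin{cor}
For $N\geqslant 2$, the quantum group $U_{N}^{+}\ast U_{N}^{+}$ has continuum many pairwise non-isomorphic dual quantum subgroups.
\end{cor}

\begin{proof}
Take a half-line rooted at its origin and labelled by $u_{1}$, and attach a loop labelled by $u_{2}$ at each vertex of an arbitrary subset. Distinct subsets give non-isomorphic rooted graphs.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba1} T.~Banica, \emph{Th\'eorie des repr\'esentations du groupe quantique compact libre $O(n)$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{322} (1996), 241--244.

\bibitem{Ba2} T.~Banica, \emph{Le groupe quantique compact libre $U(n)$}, Comm. Math. Phys. \textbf{190} (1997), 143--172.

\bibitem{Ba3} T.~Banica, \emph{Symmetries of a generic coaction}, Math. Ann. \textbf{314} (1999), 763--780.

\bibitem{Bau} B.~Baumslag, \emph{Intersections of finitely generated subgroups in free products}, J. London Math. Soc. \textbf{41} (1966), 673--679.

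\bibitem{Be} G.M.~Bergman, \emph{Coproducts and some universal ring constructions}, Trans. Amer. Math. Soc. \textbf{200} (1974), 33--88.

\bibitem{Ex} R.~Exel, \emph{Partial actions of groups and actions of inverse semigroups}, Proc. Amer. Math. Soc. \textbf{126} (1998), 3481--3494.

\bibitem{FV} S.~Falgui\`eres and S.~Vaes, \emph{Every compact group arises as the outer automorphism group of a II$_{1}$ factor}, J. Funct. Anal. \textbf{254} (2008), 2317--2328.

\bibitem{FT} P.~Fima and A.~Troupel, \emph{Generalized free wreath products and their operator algebras}, arXiv:2504.00596 (2025).

\bibitem{FW} A.~Freslon and M.~Weber, \emph{Discrete quantum subgroups of free unitary quantum groups}, arXiv:2403.01526 (2024).

\bibitem{Hi} P.J.~Higgins, \emph{Presentations of groupoids, with applications to groups}, Proc. Cambridge Philos. Soc. \textbf{60} (1964), 7--20.

\bibitem{Ho} M.~Hoshino, \emph{Finite index quantum subgroups of discrete quantum groups}, arXiv:2503.14044 (2025).

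\bibitem{HK} M.~Hoshino and K.~Kitamura, \emph{A note on quantum subgroups of free quantum groups}, C. R. Math. Acad. Sci. Paris \textbf{362} (2024), 1327--1330.

\bibitem{Iv} S.V.~Ivanov, \emph{On the intersection of finitely generated subgroups in free products of groups}, Internat. J. Algebra Comput. \textbf{9} (1999), 521--528.

\bibitem{LT} F.~Lemeux and P.~Tarrago, \emph{Free wreath product quantum groups: the monoidal category, approximation properties and free probability}, J. Funct. Anal. \textbf{270} (2016), 3828--3887.

\bibitem{LS} R.C.~Lyndon and P.E.~Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem{NT} S.~Neshveyev and L.~Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es, vol.~20, Soci\'et\'e Math\'ematique de France, 2013.

\bibitem{Se} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem{St} J.R.~Stallings, \emph{Topology of finite graphs}, Invent. Math. \textbf{71} (1983), 551--565.

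\bibitem{Va} M.~Valvekens, \emph{Some remarks on free products of rigid C*-2-categories}, arXiv:2008.12994 (2020).

\bibitem{Ve} R.~Vergnioux, \emph{K-amenability for amalgamated free products of amenable discrete quantum groups}, J. Funct. Anal. \textbf{212} (2004), 206--221.

\bibitem{Wa1} S.~Wang, \emph{Free products of compact quantum groups}, Comm. Math. Phys. \textbf{167} (1995), 671--692.

\bibitem{Wa2} S.~Wang, \emph{Structure and isomorphism classification of compact quantum groups $A_{u}(Q)$ and $B_{u}(Q)$}, J. Operator Theory \textbf{48} (2002), 573--583.

\end{thebibliography}

\end{document}
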